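\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\DeclareMathOperator{\TB}{TH}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Convergence rates for tensor theta norms and low rank recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\theta_k$-norms of Rauhut and Stojanac are semidefinite relaxations of the
tensor nuclear norm, and their unit balls converge to the nuclear norm ball. We
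determine the speed of this convergence in Gaussian width, up to a power of
$\log(en/k)$, at every level $1\le k\le n$. For tensors of order $d\ge3$ and
side length $n$, the squared width lies between constant multiples of
$n\,(n/(k\log(en/k)))^{d/2-1}$ and $n\,(n/k)^{d/2-1}$. In particular,
approximating the nuclear norm within a constant factor requires a level
proportional to $n$. The main new ingredient is a sum of squares lower bound
for Gaussian tensors with the optimal power of the level. Earlier lower bounds
lose a power of $n$ and apply only to levels below a small power of $n$. We
invert the moment matrix as a formal power series and identify the weights in
this series with Euler characteristics of polyhedral sets. As an application,
we show that at any fixed level, recovering orthogonally decomposable tensors
of rank $r\le\sqrt n$ takes $rn^{d/2}$ Gaussian measurements, up to logarithmic
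factors. This disproves a conjecture of R\"ohrich and Zhou on theta norms.
\end{abstract}

\section{Introduction and Motivation}

An $n\times n$ matrix of rank $r$ can be reconstructed from $O(rn)$ Gaussian
linear measurements by minimizing the nuclear norm, see for instance
\cite{CRPW}. For tensors of order $d\ge3$ the nuclear norm is NP-hard to
compute \cite{FL}. Rauhut and Stojanac \cite{RS} therefore replaced its unit
ball $\B_*$ by the theta bodies \cite{GPT} of the variety of rank-one tensors
of unit Frobenius norm. These convex bodies
$\TB_1\supseteq\TB_2\supseteq\cdots$ are described by semidefinite programs,
and they are the unit balls of the $\theta_k$-norms. For matrices they all
equal $\B_*$. For higher orders, \cite[Theorem 5.1]{RS} states that
\[
\bigcap_{k\ge1}\TB_k=\B_* .
\]
That theorem does not say how large $k$ has to be. The number of measurements
needed by $\theta_k$-minimization is also left open in \cite{RS}.

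Both questions are closely tied to the Gaussian width $w(\TB_k)$. Our main
result, Theorem~\ref{thm:main}, shows that for tensors in
$(\R^n)^{\otimes d}$ and all $1\le k\le n$,
\begin{equation}\label{eq:intro}
c\,\sqrt n\,\Big(\frac{n}{k\log(en/k)}\Big)^{\frac{d-2}{4}}
\le w(\TB_k)\le
C\,\sqrt n\,\Big(\frac nk\Big)^{\frac{d-2}{4}},
\end{equation}
with constants depending only on $d$. For comparison, $w(\B_*)$ is of order
$\sqrt n$. We do not know whether the logarithm can be removed.

\subsection{Sum of squares bounds for tensors}

Theta bodies are a form of the sum of squares hierarchy. At levels $k\ge Cn$
the convergence of this hierarchy on spheres is well understood
\cite{Rez,DW}. The error is $O(k^{-2})$ in fixed dimension, both on one sphere
\cite{FF} and on products of spheres \cite{Mag}. The programs at these levels
have size exponential in $n$.

For $k\le n$, the width $w(\TB_k)$ is the expected bound that level $k$
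certifies for the spectral norm of a Gaussian tensor. Upper bounds as in
\eqref{eq:intro}, with additional powers of $\log n$, were obtained in
\cite{BGL,RRS}. For the related Kikuchi matrices \cite{WEM}, Kothari and Xu
\cite{KX} removed the logarithms, see also \cite{BKNPW}. Our upper bound is the
counterpart of their result for theta bodies.

Less is known about lower bounds. The lowest level is treated in
\cite{HSS,BGL}. For growing levels, the strongest result known to us is due to
Potechin and Rajendran \cite{PR}, following Hopkins et al.\ \cite{HKPRSS}: for
small $\epsilon>0$, degree $n^{c\epsilon}$ cannot certify the bound
$n^{d/4-\epsilon}$. A recent account is given in \cite[Section 1.1]{Gho}. This
identifies the exponent $d/4$. It gives neither the power of $k$ nor any
information at levels close to $n$. The lower bound in \eqref{eq:intro} gives
both, and it transfers to the single sphere considered in those papers
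(Remark~\ref{rem:sos}). It also implies that a constant factor approximation of
the nuclear norm requires $k\ge cn$.

Like \cite{HKPRSS,PR}, we use a functional obtained by pseudo-calibration
\cite{BHKKMP}. Its parameters are those suggested by the low degree calculation
in \cite{KWB}. What is new is the proof that its moment matrix is positive.
Instead of factorizing this matrix approximately, we deform it to the identity
and show that it stays invertible along the way.

\subsection{Tensor recovery}

Given a linear map $\Phi:(\R^n)^{\otimes d}\to\R^m$ with independent standard
Gaussian entries, one tries to recover a tensor $X$ by solving
\begin{equation}\label{eq:prog}
\min_Z\|Z\|_{\theta_k}\quad\text{subject to}\quad\Phi(Z)=\Phi(X).
\end{equation}
For tensors of rank $r$, reshaping into a matrix gives recovery from
$O(rn^{\lceil d/2\rceil})$ measurements \cite{MHWG}. The experiments in
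\cite{RS} suggested that $O(rn\log n)$ might suffice for \eqref{eq:prog} when
$d=3$ and $k=1$. R\"ohrich and Zhou \cite[Conjecture 3]{RZ} conjectured that
$O(rdn)$ measurements suffice for the theta body relaxations.

We show that some orthogonally decomposable tensors of rank $r$ require
\[
m\ge c\,r\,n\,\Big(\frac{n}{k\log(en/k)}\Big)^{d/2-1},
\]
and that for $r=1$ this many are required for every nonzero tensor. So the
conjecture fails whenever $k=o(n)$. Conversely, $Crn^{d/2}$ measurements
suffice at every level for orthogonally decomposable tensors of rank
$r\le\sqrt n$. For arbitrary tensors of rank $r$, $Cr^dn^{d/2}$ measurements
suffice at level one. The closest earlier guarantees concern tensor completion
by other sum of squares programs and contain logarithmic factors
\cite{BM,PS}.

\subsection{Some notation}

Throughout, $d\ge3$ and $n\ge2$. The letters $c,C$ denote positive constants
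that depend only on $d$ and may change from line to line. We write $|\cdot|$
for the Euclidean norm, $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for
the Frobenius norm, and $\B_F$ for the Frobenius unit ball. The set of rank-one
tensors of unit Frobenius norm is $\V$. Its convex hull $\B_*$ is the unit ball
of the nuclear norm $\|\cdot\|_*$.

The tensor $G=(G_\alpha)_{\alpha\in[n]^d}$ has independent standard Gaussian
entries, and $w(\mathcal S)=\E\sup_{X\in\mathcal S}\ip{G,X}$. For vectors of
variables $u=(u^1,\dots,u^d)$ and a tensor $Y$ we put
\[
x(u)=u^1\otimes\cdots\otimes u^d,\qquad
N(u)=\prod_{\nu=1}^d|u^\nu|^2,\qquad Y(u)=\ip{Y,x(u)},
\]
and $Y_{\nu,i}=\partial Y(u)/\partial u^\nu_i$. For $f,g\in\R[u]$, the notation
$f\preceq g$ means that $g-f$ is a sum of squares. Lagrange's identity gives
$(\sum f_ig_i)^2\preceq(\sum f_i^2)(\sum g_i^2)$.

\subsection{Structure of the paper}

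Section~\ref{sec:theta} translates theta bodies into sums of squares in the
variables $u$. Section~\ref{sec:conv} states the main theorem. Its lower and
upper bounds are proved in Sections~\ref{sec:lower} and~\ref{sec:upper}.
Section~\ref{sec:rec} treats recovery. The standard facts that we use on
Gaussian variables and Euler characteristics are listed in
Appendix~\ref{sec:app}.

\section{Theta bodies}\label{sec:theta}

Let $J\subset\R[x_\alpha:\alpha\in[n]^d]$ be the ideal generated by
$\|x\|_F^2-1$ and the order-two minors of all matricizations of $x$. A
polynomial is \emph{$k$-sos} if it is congruent modulo $J$ to a sum of squares
of polynomials of degree at most $k$. As in \cite{RS},
\[
\TB_k=\{X: f(X)\ge0\text{ for all affine $k$-sos polynomials }f\}.
\]
This is the unit ball of $\|\cdot\|_{\theta_k}$. The dual norm is
$\|Y\|_{\theta_k}^*=\max_{X\in\TB_k}\ip{Y,X}$, so that
$w(\TB_k)=\E\|G\|_{\theta_k}^*$. We need the following elementary facts.

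\begin{lemma}\label{lem:basic}
Let $Y$ be a tensor and $\lambda>0$.
\begin{enumerate}
\item[(a)] Every polynomial vanishing on $\V$ lies in $J$. In particular,
$\TB_k$ is invariant under orthogonal transformations in each mode.
\item[(b)] $\B_*\subseteq\TB_k\subseteq\B_F$.
\item[(c)] If $Y(u)^2N^{k-1}\preceq\lambda^2N^k$, then
$\|Y\|^*_{\theta_k}\le\lambda$.
\item[(d)] If $\|Y\|^*_{\theta_k}\le\lambda$, then
$Y(u)^2N^{2k-1}\preceq\lambda^2N^{2k}$. For $k=1$ we also have
$Y(u)^2\preceq\lambda^2N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $\V=-\V$, we may treat the even and odd parts separately and
homogenize them using $\|x\|_F^2\equiv1$. A form vanishing on $\V$ lies in the
kernel of the substitution $x=x(u)$. This kernel is spanned by differences of
monomials with the same image. Two such monomials are connected by exchanges of
one index between two factors, and each exchange adds a multiple of a minor.

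(b) The first inclusion is clear. For $\|Y\|_F\le1$ we have
$2(1-\ip{Y,x})\equiv\|x-Y\|_F^2+1-\|Y\|_F^2$, which gives the second.

(c) The polynomials being squared are homogeneous of degree $k$ in each
$u^\nu$, so they are forms of degree $k$ in $x(u)$. By (a),
$\lambda^2-\ip{Y,x}^2$ is $k$-sos. Adding $(\lambda-\ip{Y,x})^2$ shows that
$2\lambda(\lambda-\ip{Y,x})$ is $k$-sos.

(d) The cone of sums of squares of bounded degree in $\R[u]$ is closed, so we
may assume $\|Y\|^*_{\theta_k}<\lambda$. The convex set
$\mathcal C=\{Y':1-\ip{Y',x}\text{ is $k$-sos}\}$ contains $\B_F$, and its
polar is $\TB_k$. By the bipolar theorem, $\pm Y/\lambda$ are interior points
of $\overline{\mathcal C}$ and hence belong to $\mathcal C$. Multiplying the
two representations gives $\lambda^2-\ip{Y,x}^2=\sum f_i^2$ on $\V$ with
$\deg f_i\le2k$. Averaging over $x\mapsto-x$, we may assume that each $f_i$ is
even or odd. Homogenize the even ones to degree $2k$. Homogenize the odd ones
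to degree $2k-1$ and multiply their squares by $\|x\|_F^2$. This proves the
first claim.

For $k=1$, write $\lambda-\ip{Y,x}=\sum(\gamma_i+l_i(x))^2$ on $\V$ with linear
forms $l_i$, and let $\gamma=\sum\gamma_i^2$. Comparing odd and even parts
gives $Y(u)=-2\sum\gamma_il_i$ and $\sum l_i^2=(\lambda-\gamma)N$ in $\R[u]$.
Hence $Y(u)^2\preceq4\gamma(\lambda-\gamma)N\preceq\lambda^2N$.
\end{proof}

\section{Convergence of the unit $\theta_k$-norm balls}\label{sec:conv}

Our lower bound holds even for the part of $\TB_k$ that lies in a small
Frobenius ball. This will give the correct dependence on the rank in
Section~\ref{sec:rec}.

\begin{theorem}\label{thm:main}
For all $1\le k\le n$,
\[
c\,n\Big(\frac{n}{k\log(en/k)}\Big)^{\frac d2-1}
\le w\big(\TB_k\cap\, n^{-d/4}\B_F\big)^2
\le w(\TB_k)^2\le C\,n\Big(\frac nk\Big)^{\frac d2-1}.
\]
\end{theorem}

Before proving the theorem, we apply it to the distortion
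$\delta_k=\max_{X\ne0}\|X\|_*/\|X\|_{\theta_k}$. The upper estimate below is
the known kernel argument \cite{Rez,DW,FF}, written for theta bodies.

\begin{corollary}\label{cor:dist}
We have
\[
c\Big(\frac{n}{k\log(en/k)}\Big)^{\frac{d-2}4}\le\delta_k
\le\Big(1+\frac{n-1}{2k-1}\Big)^{d/2},
\]
the first inequality for $k\le n$ and the second for all $k$. For each fixed
$\gamma>1$, the least $k$ with $\TB_k\subseteq\gamma\B_*$ is therefore of
order exactly $n$.
\end{corollary}

\begin{proof}
We have $w(\TB_k)\le\delta_kw(\B_*)\le\delta_kw(\TB_n)\le C\delta_k\sqrt n$,
which gives the first inequality.

Let $y$ be the tensor product of $d$ independent uniform unit vectors. For
$x\in\V$, the moments $m_j=\E\ip{x,y}^{2j}$ do not depend on $x$. They satisfy
\[
\beta^2:=\frac{m_k}{m_{k-1}}=\Big(\frac{2k-1}{n+2k-2}\Big)^d,\qquad
\E\big[\ip{x,y}^{2k-1}y\big]=m_kx .
\]
For $x\in\V$ it follows that
\[
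\E\Big[(1-\ip{Y,y})\big(\beta\ip{x,y}^{k-1}+\ip{x,y}^k\big)^2\Big]
=2m_k(1-\beta\ip{Y,x}).
\]
If $\ip{Y,\cdot}\le1$ on $\V$, the left side is a sum of squares of polynomials
of degree at most $k$ in $x$. By Lemma~\ref{lem:basic}(a), the right side is
then $k$-sos. Hence $\beta\TB_k\subseteq\B_*$.
\end{proof}

The corollary does not determine the order of $\delta_k$ for $k\ll n$, where
Gaussian tensors need not be the worst case.

\begin{remark}\label{rem:sos}
The lower bound also applies to the usual sum of squares hierarchy. Suppose
that $\lambda-Y(u)=\sum f_i^2$ on the product of the unit spheres, with
$\deg f_i\le k$. Average over the sign changes $u^\nu\mapsto\pm u^\nu$ that fix
$x(u)$. We may then assume that the monomials of each $f_i$ have one of two
complementary patterns of parities in $u^1,\dots,u^d$. Multiply $f_i^2$ by
$|u^\nu|^2$ for those $\nu$ that are odd in the first pattern. The result is a
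sum of squares of polynomials whose monomials have $d$ degrees of equal parity,
each at most $k+1$. On the spheres, these are polynomials of degree at most
$k+1$ in $x(u)$. Thus $\lambda\ge\|Y\|^*_{\theta_{k+1}}$.

Next let $G'$ be a standard Gaussian tensor of side length $dn$. Let $s_k(G')$
be the best upper bound for $\ip{G',u^{\otimes d}}$ on the unit sphere of
$\R^{dn}$ that is certified by squares of polynomials of degree at most $k$.
The function $s_k$ is convex. By Jensen's inequality, its expectation does not
increase if we keep only the block of $G'$ that multiplies
$u^1\otimes\cdots\otimes u^d$. Restricting to $|u^\nu|^2=1/d$ gives
$\E s_k(G')\ge d^{-d/2}w(\TB_{k+1})$.
\end{remark}

\section{The lower bound}\label{sec:lower}

We first bound an alternating sum over orderings of a graph. These sums will be
the weights in the expansion of the inverse moment matrix.

\subsection{Orderings of a graph}

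Fix integers $j,K\ge1$. Let $\Gamma$ be a multigraph without loops on the
vertex set $\{s,t\}\cup[j]$. Each $v\in[j]$ has $d$ half-edges $(v,\nu)$,
$\nu\in[d]$. The terminals $s$ and $t$ have degrees $a,b\le K$. Let $\pi$ be a
set of $p$ disjoint pairs in $[j]$. For $\{v,v'\}\in\pi$ and $\nu\in[d]$ we
\emph{link} $(v,\nu)$ to $(v',\nu)$. A \emph{circuit} is a cycle of half-edges
that alternates between links and edges of $\Gamma$. Distinct circuits are
disjoint, and $\ell=\ell(\Gamma,\pi)$ denotes their number.

For an ordered partition $(B_1,\dots,B_q)$ of $[j]$ into nonempty blocks, let
$f_i$ be the number of edges leaving $\{s\}\cup B_1\cup\dots\cup B_i$, for
$0\le i\le q$. The partition is \emph{admissible} if all $f_i\le K$ and no
block contains a pair of $\pi$. Define
\[
\mu(\Gamma,\pi)=\sum_{(B_1,\dots,B_q)\text{ admissible}}(-1)^q .
\]
This sum can have more than $j!$ terms.

\begin{lemma}\label{lem:euler}
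We have $|\mu(\Gamma,\pi)|\le5^j$. Moreover, $\mu(\Gamma,\pi)=0$ unless
\begin{equation}\label{eq:circuits}
4\ell\le2dp+2K-a-b .
\end{equation}
\end{lemma}

For example, let $j=2$, $a=b=0$ and $\pi=\{\{1,2\}\}$, and join $(1,\nu)$ to
$(2,\nu)$ for all $\nu$. Then $\ell=d$, and \eqref{eq:circuits} reads $K\ge d$.
Indeed, $\mu=2$ for $K\ge d$ and $\mu=0$ otherwise.

The proof combines the classical interpretation of alternating chain counts as
Euler characteristics with the convex extension of the cut function \cite{Lov}.

\begin{proof}
For $z\in\R^{\{s,t\}\cup[j]}$ consider the convex, piecewise linear function
\[
F(z)=\sum_{\text{edges }vv'}|z_v-z_{v'}|-K(z_t-z_s).
\]
Let $\mathcal Z$ be the set of all $z$ such that
\[
F(z)\le0,\qquad z_s<z_v<z_t\ \ (v\in[j]),\qquad
z_v\ne z_{v'}\ \ (\{v,v'\}\in\pi).
\]
Let $\mathcal Z_1$ be its slice $z_s=0$, $z_t=1$. We claim that
\begin{equation}\label{eq:chi}
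\mu(\Gamma,\pi)=\chi(\mathcal Z_1)=\chi(\mathcal Z),
\end{equation}
where $\chi$ is the Euler characteristic of Appendix~\ref{sec:app}.

Sorting the values $z_v\in(z_s,z_t)$ gives an ordered partition
$(B_1,\dots,B_q)$. The points with a given partition form a relatively open
polyhedron, parametrized by $z_s$ and the gaps $g_0,\dots,g_q>0$ between
consecutive values. It has dimension $q+2$, and its slice has dimension $q$. On
it, $F=\sum_i(f_i-K)g_i$. If all $f_i\le K$, the whole polyhedron satisfies
$F\le0$ and contributes $(-1)^q$. Otherwise, the part where $F\le0$ is either
empty or the union of two nonempty relatively open polyhedra $\{F<0\}$ and
$\{F=0\}$. Their dimensions differ by one, so this part contributes zero. The
same holds in the slice, and \eqref{eq:chi} follows.

The indicator function of $\mathcal Z_1$ is
\[
\mathbf 1_{F\le0}\prod_{v\in[j]}
\big(\mathbf 1_{0\le z_v\le1}-\mathbf 1_{z_v=0}-\mathbf 1_{z_v=1}\big)
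\prod_{\{v,v'\}\in\pi}\big(1-\mathbf 1_{z_v=z_{v'}}\big).
\]
Since $F$ is convex, this is a signed sum of $3^j2^p$ indicator functions of
polytopes, possibly empty. Thus $|\mu|\le3^j2^{j/2}\le5^j$.

Now suppose that \eqref{eq:circuits} fails. Choose a lower and an upper vertex
in each pair of $\pi$. Let $\mathcal O$ be the open cone on which the pairs are
ordered in this way and $z_s<z_v<z_t$ for all $v\in[j]$. It suffices to show
that $\chi(\mathcal Z\cap\mathcal O)=0$. Define a direction $\xi$ that equals
$1$ at $s$ and at lower vertices, $-1$ at $t$ and at upper vertices, and $0$
elsewhere. The positive differences that define $\mathcal O$ are all
nonincreasing in the direction $\xi$, and $z_t-z_s$ strictly decreases. So a
line $\theta\mapsto z+\theta\xi$ that meets $\mathcal O$ does so in an interval
$(-\infty,\theta_1)$ with $\theta_1<\infty$.

We bound the right derivative of $F$ on this interval. The term $-K(z_t-z_s)$
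contributes $2K$. The derivative of the length of an edge is at most the sum of
two charges, one for each end: $-1$ at a terminal and $|\xi_v|$ at $v\in[j]$.
All charges add up to $2dp-a-b$.

On each circuit this estimate improves by $4$. Write the vertices along the
circuit as $v_1,v_1',\dots,v_L,v_L'$, where $\{v_i,v_i'\}\in\pi$ and
$v_i'v_{i+1}$ is an edge, with indices modulo $L$. Each of these edges was
charged $2$. Put $\sigma_i=\operatorname{sign}(z_{v_i'}-z_{v_i})$ and
$\Delta_i=z_{v_{i+1}}-z_{v_i'}$. Then $\Delta_i$ has derivative
$\sigma_i+\sigma_{i+1}$. If the signs $\sigma_i$ are not all equal, at least
two of the $\Delta_i$ have derivative zero. If they all equal $\sigma$, then
\[
\sum_i\sigma\Delta_i=-\sum_i|z_{v_i'}-z_{v_i}|<0,
\]
so some $|\Delta_i|$ has derivative $-2$. In both cases we gain $4$.

The right derivative of $F$ is therefore at most $2K+2dp-a-b-4\ell\le-1$.
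Consequently each line parallel to $\xi$ meets $\mathcal Z\cap\mathcal O$ in
the empty set or in a bounded interval $[\theta_0,\theta_1)$. Both have Euler
characteristic zero, so $\chi(\mathcal Z\cap\mathcal O)=0$.
\end{proof}

\subsection{The moment matrix and its inverse}

Let $u\in\R^{dn}$ be standard Gaussian and independent of $G$. Using Wick
products in the entries of $G$, put
\[
Q_j(u)=\frac1{j!}\sum_{\alpha_1,\dots,\alpha_j\in[n]^d}
\wick{G_{\alpha_1}\cdots G_{\alpha_j}}\;x_{\alpha_1}(u)\cdots x_{\alpha_j}(u).
\]
Thus $Q_0=1$, $Q_1=G(u)$ and $Q_2=(G(u)^2-N)/2$. For an integer $D$ and
$\eta>0$, define
\begin{equation}\label{eq:L}
\varepsilon=\eta\,\big(n^{d/2}D^{d/2-1}\big)^{-1/2},\qquad
\mathcal L(f)=\sum_{j=0}^D\varepsilon^j\,\E_u\big[f(u)Q_j(u)\big].
\end{equation}

\begin{proposition}\label{prop:pos}
Let $1\le K\le D\le n$ and $(n/D)^K\le e^D$. If $\eta$ is small enough in terms
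of $d$, then with probability at least $1-e^{-D}$ we have
$\mathcal L(f^2)\ge0$ for all $f\in\R[u]$ of degree at most $K$.
\end{proposition}

\begin{proof}
Let $P$ be the orthogonal projection onto the polynomials of degree at most $K$
in the Gaussian $L^2$-space of $u$. On the range of $P$, consider the symmetric
operators $M_j=PQ_jP$, so that $M_0=I$. The formal inverse of
$\sum_j\zeta^jM_j$ has the coefficients $W_0=I$ and
\[
W_j=\sum_{q\ge1}(-1)^q
\sum_{\substack{j_1+\dots+j_q=j\\ j_1,\dots,j_q\ge1}}M_{j_1}\cdots M_{j_q}.
\]
We will show that
\begin{equation}\label{eq:coef}
\max\big\{\E\|M_j\|_F^2,\ \E\|W_j\|_F^2\big\}
\le C^D\big(n^{d/2}D^{d/2-1}\big)^j\qquad(1\le j\le D).
\end{equation}

Assume this for the moment. Let $M(\zeta)=\sum_{j\le D}\zeta^jM_j$ and
$W(\zeta)=\sum_{j\le D}\zeta^jW_j$. For all $\zeta\in[0,\varepsilon]$,
\[
\|M(\zeta)W(\zeta)-I\|\le R:=
\sum_{\substack{1\le i,j\le D\\ i+j>D}}\varepsilon^{i+j}\|M_i\|_F\|W_j\|_F .
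\]
By \eqref{eq:coef}, $\E R\le D^2(C\eta)^D\le e^{-D}$ for small $\eta$. So $R<1$
with probability at least $1-e^{-D}$. In that case the symmetric operator
$M(\zeta)$ is invertible for all $\zeta\in[0,\varepsilon]$. Since $M(0)=I$, it
stays positive definite. This proves the proposition, because
$\mathcal L(f^2)=\ip{f,M(\varepsilon)f}$.

To prove \eqref{eq:coef}, we expand $W_j$ in graphs. For a list $\mathbf i$ of
variables $u^\nu_i$, let $h_{\mathbf i}$ be their Wick product. We call $\nu$
the \emph{colour} and $i$ the \emph{label} of $u^\nu_i$. The polynomials
$h_{\mathbf i}/\sqrt{a!}$, where $\mathbf i$ runs over all lists of length
$a\le K$, form a Parseval frame for the range of $P$. Hence
\begin{equation}\label{eq:frame}
\|W_j\|_F^2=\sum_{a,b\le K}\frac1{a!\,b!}
\sum_{|\mathbf i|=a,\ |\mathbf j|=b}\ip{h_{\mathbf i},W_jh_{\mathbf j}}^2 .
\end{equation}

Attach half-edges with the colours and labels of $\mathbf i$ to $s$, and those
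of $\mathbf j$ to $t$. Represent each factor $x_{\alpha_v}(u)$ by a vertex $v$
whose half-edge $(v,\nu)$ has colour $\nu$ and label $(\alpha_v)_\nu$. We claim
that
\begin{equation}\label{eq:expand}
\ip{h_{\mathbf i},W_jh_{\mathbf j}}
=\frac1{j!}\sum_{\Gamma,\pi}\mu(\Gamma,\pi)
\sum_{\alpha_1,\dots,\alpha_j}
\wick{\prod_{v\text{ not paired by }\pi}G_{\alpha_v}}\,.
\end{equation}
Here $\Gamma$ runs over the colour-preserving perfect matchings of the
half-edges with no pair inside a terminal, and $\pi$ runs over the partial
matchings of $[j]$. In the inner sum, labels must agree along all edges and
links.

Indeed, a composition $(j_1,\dots,j_q)$ corresponds to $j!/(j_1!\cdots j_q!)$
ordered partitions $(B_1,\dots,B_q)$ of $[j]$. This accounts for the factor
$1/j!$. Apply $M_{j_1}\cdots M_{j_q}$ to $h_{\mathbf j}$, starting from the
right. By the product formula, multiplication by a variable either appends it
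to the current Wick product or matches it with an equal variable there, which
is then removed. The projection $P$ between $B_{i+1}$ and $B_i$ deletes exactly
the terms with more than $K$ unmatched variables. The final inner product
matches the remaining variables with $\mathbf i$. We thus obtain each $\Gamma$
with all $f_i\le K$ exactly once. Next, multiply the $q$ Wick products in $G$.
The product formula gives a sum over all $\pi$ with no pair inside a block. So
exactly the admissible partitions contribute, which proves \eqref{eq:expand}.

The same formula holds for $M_j$ with $\mathbf 1_{\pi=\emptyset}$ in place of
$\mu$. This weight also satisfies both conclusions of Lemma~\ref{lem:euler}, so
the following estimates apply to $M_j$ as well.

Insert \eqref{eq:expand} into \eqref{eq:frame} and take the expectation. Fix
$a$, $b$ and one of the $d^{a+b}$ colourings of the terminals. We obtain a sum
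over two copies $(\Gamma,\pi)$ and $(\Gamma',\pi')$ and over bijections between
their unpaired vertices. In particular, $|\pi|=|\pi'|=p$. The bijection, $\pi$
and $\pi'$ together form a perfect matching of $2j$ vertices, for which there
are at most $2^jj!$ choices.

Fix this matching. Link the half-edges of matched vertices colour by colour,
and link each terminal half-edge to its copy. This gives $m_0=dj+a+b$ links,
which cover all half-edges. Let $\omega$ be the number of cycles that they form
with $\Gamma\cup\Gamma'$. Summing over all labels, including those of
$\mathbf i$ and $\mathbf j$, gives the factor $n^\omega$.

A cycle that stays in one copy is a circuit. Every other cycle uses at least
two of the $d(j-2p)+a+b$ links between the copies. If both weights are nonzero,
\eqref{eq:circuits} therefore gives
\[
\omega\le\frac{2dp+2K-a-b}{2}+\frac{d(j-2p)+a+b}{2}=K+\frac{dj}2 .
\]
Since $D\le n$, it follows that $n^\omega\le(n/D)^{K+dj/2}D^\omega$.

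The sum of $D^\omega$ over \emph{all} perfect matchings of the $2m_0$
half-edges is $D(D+2)\cdots(D+2m_0-2)$. This follows by induction: a given
half-edge is either matched along its link, which closes a cycle, or to one of
$2m_0-2$ others, which merges two links. As $m_0\le(d+2)D$, the sum is at most
$(CD)^{m_0}$. Altogether,
\[
\E\|W_j\|_F^2\le\frac{50^j}{j!}\Big(\frac nD\Big)^{K+dj/2}(CD)^{dj}
\sum_{a,b\ge0}\frac{(dCD)^{a+b}}{a!\,b!}.
\]
The last sum is $e^{2dCD}$. Using $1/j!\le e^DD^{-j}$, $(n/D)^K\le e^D$ and
$j\le D$, we obtain \eqref{eq:coef}.
\end{proof}

\subsection{From positivity to width}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Let $\mathcal S=\TB_k\cap\,n^{-d/4}\B_F$, $K=2dk$ and
$D=\lceil K\log(en/k)\rceil$. Splitting a tensor into its fibers shows that
$n^{-(d-1)/2}\B_F\subseteq\B_*$. This ball lies in $\mathcal S$, so
$w(\mathcal S)\ge c\sqrt n$. That settles the cases where $D>n$ or $n$ is
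bounded in terms of $d$.

Assume now that $D\le n$ and that $n$ is large. We have $(n/D)^K\le e^D$, so
Proposition~\ref{prop:pos} applies. Also $e^{-D}\le n^{-2d}$, because
$k\log(en/k)$ increases on $[1,n]$. Consider the random $n^d\times n^d$ matrix
\[
\Sigma_{\alpha\beta}=\frac{\mathcal L(x_\alpha x_\beta N^{2k-1})}{\E N^{2k}} .
\]
Since $G(u)^2=N+2Q_2$, orthogonality of Wick products gives
\begin{equation}\label{eq:signal}
\E\ip{G,\Sigma G}=1+\varepsilon^2\,\frac{\E N^{2k+1}}{\E N^{2k}}
\ge\varepsilon^2n^d=\eta^2n\,(n/D)^{d/2-1}.
\end{equation}

Next we bound $\Sigma$. We have
$\E_G[Q_i(u)Q_j(u')]=\delta_{ij}\ip{x(u),x(u')}^j/j!$. The length and direction
of a Gaussian vector are independent. With $\vartheta$ denoting a coordinate of
a uniform unit vector in $\R^n$, we get
\[
\E\|\Sigma\|_F^2=\sum_{j\le D}\frac{\varepsilon^{2j}}{j!}
\Big(\frac{\E N^{2k+j/2}}{\E N^{2k}}\Big)^2\big(\E\vartheta^{j+2}\big)^d .
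\]
The terms with odd $j$ vanish. For even $j$, the quotient in brackets is at
most $(6n)^{dj/2}$, and $\E\vartheta^{j+2}\le((j+1)/n)^{j/2+1}$. The term $j=0$
equals $n^{-d}$. The term $j\ge2$ is at most
$n^{-d}(C\varepsilon^2n^{d/2}j^{d/2-1})^j\le n^{-d}(C\eta^2)^j$. We fix $\eta$
so small that
\begin{equation}\label{eq:Sigma}
\E\|\Sigma\|_F^2\le2n^{-d}.
\end{equation}

The support function of the intersection $\mathcal S$ is
\[
\psi(Y)=\min_{Y'}\big(\|Y'\|^*_{\theta_k}+n^{-d/4}\|Y-Y'\|_F\big),
\]
and it is $n^{-d/4}$-Lipschitz. Put $\lambda=w(\mathcal S)+1$. Let $\mathcal E$
be the event that $\psi(G)\le\lambda$ and that the conclusion of
Proposition~\ref{prop:pos} holds. Gaussian concentration gives
$\Prob(\mathcal E^c)\le Cn^{-2d}$.

On $\mathcal E$, the functional $\mathcal L$ is nonnegative on sums of squares
of degree $4dk$, so $\Sigma$ is positive semidefinite. Moreover, $G=G'+G''$
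with $\|G'\|^*_{\theta_k}\le\lambda$ and $\|G''\|_F\le\lambda n^{d/4}$.
Lemma~\ref{lem:basic}(d) gives $\ip{G',\Sigma G'}\le\lambda^2\tr\Sigma$. Hence
\[
\ip{G,\Sigma G}\le2\lambda^2\tr\Sigma+2\lambda^2n^{d/2}\|\Sigma\|_F
\le4\lambda^2n^{d/2}\|\Sigma\|_F\qquad\text{on }\mathcal E .
\]
On $\mathcal E^c$ we use H\"older's inequality. With \eqref{eq:Sigma} this
yields
\[
\E\ip{G,\Sigma G}\le6\lambda^2+
\big(\E\|G\|_F^8\big)^{1/4}\big(\E\|\Sigma\|_F^2\big)^{1/2}
\Prob(\mathcal E^c)^{1/4}\le6\lambda^2+C .
\]
The right side of \eqref{eq:signal} is at least $\eta^2n$. For large $n$ we
conclude that $w(\mathcal S)^2\ge cn(n/D)^{d/2-1}$.
\end{proof}

\section{The upper bound}\label{sec:upper}

We remove one mode by the Cauchy--Schwarz inequality, as in \cite{HSS,BM}. The
other modes are lifted to symmetric powers, as in \cite{BGL,RRS,Has}. The
resulting random matrix is estimated with creation and annihilation operators.

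\begin{proposition}\label{prop:upper}
Let $1\le\kappa\le n$ and $N'=\prod_{\nu<d}|u^\nu|^2$. There is a random
variable $\Lambda>0$ with $\E\Lambda\le Cn(n/\kappa)^{d/2-1}$ such that
\[
(N')^{2\kappa-2}\sum_{i=1}^nG_{d,i}(u)^2\preceq\Lambda\,(N')^{2\kappa-1}.
\]
\end{proposition}

\begin{proof}
Let $a_l:\Sym^\kappa(\R^n)\to\Sym^{\kappa-1}(\R^n)$ be the contraction of the
first tensor factor with $e_l$. Then $a_lv^{\otimes\kappa}=v_lv^{\otimes(\kappa-1)}$.
Since $\sqrt\kappa\,a_l$ is the usual annihilation operator,
\[
\sum_la_l^Ta_l=I,\qquad\sum_la_la_l^T=\rho I,\qquad
\rho=\frac{n+\kappa-1}{\kappa}.
\]
Put $h=\lfloor(d-1)/2\rfloor$ and $h'=d-1-h$, so that $1\le h\le h'\le d/2$.
For a tuple $\alpha$ write $a_\alpha=\bigotimes_\nu a_{\alpha_\nu}$. For
$\gamma=(\alpha,\beta)\in[n]^h\times[n]^{h'}$ let
$E_\gamma=a_\alpha^T\otimes a_\beta$, and define
\[
H_i=\sum_\gamma G_{(\gamma,i)}E_\gamma,\qquad
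A=\sum_{i=1}^n\big(H_i\otimes H_i^T-\E[H_i\otimes H_i^T]\big).
\]

Let $\varphi$ be the tensor product of $(u^\nu)^{\otimes\kappa}$ for $\nu\le h$
and $(u^\nu)^{\otimes(\kappa-1)}$ for $h<\nu<d$. Let $\varphi'$ be the same
product with the two exponents exchanged. Then
$\ip{\varphi,H_i\varphi'}=G_{d,i}(u)(N')^{\kappa-1}$ and
$|\varphi\otimes\varphi'|^2=(N')^{2\kappa-1}$. Therefore
\[
(N')^{2\kappa-2}\sum_iG_{d,i}(u)^2
=n(N')^{2\kappa-1}+\ip{\varphi\otimes\varphi',A(\varphi'\otimes\varphi)} .
\]
So we may take $\Lambda=n+\|A\|$, and it remains to prove
$\E\|A\|\le Cn\rho^{d/2-1}$.

Multiplication by $G_{(\gamma,i)}$ on polynomials in $G$ is
$b_{\gamma i}+b_{\gamma i}^T$, see Appendix~\ref{sec:app}. Put
$U_i=\sum_\gamma b_{\gamma i}^T\otimes E_\gamma$. We claim that on the Wiener
chaos of order $p$,
\begin{equation}\label{eq:rowcol}
\Big\|\sum_iU_i^TU_i\Big\|\le(n+p)\rho^h,\qquad
\Big\|\sum_iU_iU_i^T\Big\|\le(n+p)\rho^{h-1}.
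\end{equation}
Identify the chaos with the symmetric tensors in $p$ slots, and let a
superscript $(q)$ denote action on slot $q$. Since
$\sum_\gamma E_\gamma^TE_\gamma=\rho^hI$, the commutation relation gives
\[
\sum_iU_i^TU_i=n\rho^hI+\sum_{q=1}^p\sum_{\gamma,\gamma'}
(e_{\gamma'}e_\gamma^T\otimes I)^{(q)}\otimes E_\gamma^TE_{\gamma'} .
\]
Up to identity factors, the $q$th term is the product of the block row
$(E_\gamma^T)_\gamma$ and the block column $(E_{\gamma'})_{\gamma'}$. Both have
norm $\rho^{h/2}$. This proves the first bound.

For the second bound, we have
\[
\sum_iU_iU_i^T=\sum_{q=1}^p\sum_{\gamma,\gamma'}
(e_\gamma e_{\gamma'}^T\otimes I)^{(q)}\otimes E_\gamma E_{\gamma'}^T .
\]
The $q$th term is a tensor product of positive semidefinite operators. It has
$h$ factors $\sum_{l,l'}e_le_{l'}^T\otimes a_l^Ta_{l'}$ of norm $\rho$ and $h'$
factors $\sum_{l,l'}e_le_{l'}^T\otimes a_la_{l'}^T$ of norm $1$. Bounding all
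factors but the first by their norms, we see that the sum is at most
\[
\rho^{h-1}\sum_{q=1}^p\sum_{l,l'}(e_le_{l'}^T)^{(q)}\otimes a_l^Ta_{l'} .
\]
The double sum is a compression of $\sum_q\Omega_q\Omega_q^T$. Here $\Omega_q$
inserts $\sum_le_l\otimes e_l$ into the first mode of slot $q$ and the first
factor of $(\R^n)^{\otimes\kappa}$. We have $\Omega_q^T\Omega_q=nI$, while
$\Omega_q^T\Omega_{q'}$ is a permutation of tensor factors for $q\ne q'$. So
$\|\sum_q\Omega_q\Omega_q^T\|\le n+p$, which proves \eqref{eq:rowcol}. The same
bounds, with $h'$ in place of $h$, hold for
$V_i=\sum_\gamma b_{\gamma i}^T\otimes E_\gamma^T$.

Let $[1]$ and $[2]$ indicate the two matrix factors in $A$. By the commutation
relation, multiplication by $A$ is the operator
\[
\sum_i\Big(U_i^{[1]}V_i^{[2]}+U_i^{[1]}(U_i^T)^{[2]}
+V_i^{[2]}(V_i^T)^{[1]}+(V_i^T)^{[1]}(U_i^T)^{[2]}\Big).
\]
Apply $\|\sum X_iY_i\|^2\le\|\sum X_iX_i^T\|\,\|\sum Y_i^TY_i\|$ and
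\eqref{eq:rowcol} on vector-valued polynomials of degree at most $2n$. The
first and last sums have norm at most $Cn\rho^{(h+h'-1)/2}$. The other two have
norm at most $Cn\rho^{h'-1}$. So multiplication by $A$, and likewise by $A^T$,
increases the $L^2$-norm of such a polynomial by a factor of at most
$Cn\rho^{d/2-1}$.

The matrix $A$ has at most $4^{2dn}$ columns. Applying $n$ alternating factors
$A$ and $A^T$ to each constant basis vector, we obtain
\[
\E\|A\|^{2n}\le\E\tr(A^TA)^n\le4^{2dn}\big(Cn\rho^{d/2-1}\big)^{2n}.
\]
Taking the $2n$th root completes the proof.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Take $\kappa=\lfloor(k+1)/2\rfloor$. Since
$G(u)^2\preceq|u^d|^2\sum_iG_{d,i}^2$, Proposition~\ref{prop:upper} gives
$G(u)^2N^{2\kappa-2}\preceq\Lambda N^{2\kappa-1}$. As $2\kappa-1\le k$,
Lemma~\ref{lem:basic}(c) yields $\|G\|^*_{\theta_k}\le\sqrt\Lambda$. Hence
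$w(\TB_k)^2\le\E\Lambda\le Cn(n/k)^{d/2-1}$.
\end{proof}

\section{Low rank recovery}\label{sec:rec}

We return to the program \eqref{eq:prog}. The passage from Gaussian widths to
numbers of measurements uses Gordon's inequalities, as in \cite{CRPW}.

\begin{theorem}\label{thm:rec}
Let $1\le k\le n$.
\begin{enumerate}
\item[(a)] Let $1\le r\le n$, and let $X\ne0$ satisfy
$\|X\|_{\theta_k}^2\ge r\|X\|_F^2$. If
\[
m\le c\,r\,n\Big(\frac{n}{k\log(en/k)}\Big)^{d/2-1},
\]
then with probability at least $1-2e^{-crn}$ every minimizer $\widehat X$ of
\eqref{eq:prog} satisfies
$\|\widehat X\|_{\theta_k}\le\frac9{11}\|X\|_{\theta_k}$. In particular, $X$ is
not recovered.
\item[(b)] Let $m\ge2$. With probability at least $1-e^{-m/10}$, for all $X$
and all minimizers $\widehat X$ of \eqref{eq:prog},
\[
\|\widehat X-X\|_F^2\le C\,\frac nm\Big(\frac nk\Big)^{d/2-1}\|X\|_*^2 .
\]
\end{enumerate}
\end{theorem}

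\begin{proof}
(a) Normalize $\|X\|_{\theta_k}=1$. Put $\mathcal S=\TB_k\cap\,n^{-d/4}\B_F$
and $w_0=w(\mathcal S)$. By Theorem~\ref{thm:main}, $w_0^2\ge cn$, and we may
assume $m\le rw_0^2/16$. Both $X$ and $\mathcal S$ lie in $r^{-1/2}\B_F$. We
apply \eqref{eq:inradius} and Gaussian concentration with deviation $w_0/5$.
With probability at least $1-2e^{-rw_0^2/50}$, the set $\Phi(\mathcal S)$
contains the centered ball of radius $11w_0/20$, and $|\Phi(X)|\le9w_0/20$.
Then some point of $\frac9{11}\mathcal S$ is feasible.

(b) The set of all $H$ with $\|H\|_F=1$ and
$\|H\|_{\theta_k}\le\sqrt m/(4w(\TB_k))$ is empty or has width at most
$\sqrt m/4$. By \eqref{eq:escape}, it misses $\ker\Phi$ with the stated
probability. In that case $\|H\|_F\le4w(\TB_k)\|H\|_{\theta_k}/\sqrt m$ on
$\ker\Phi$. Apply this to $H=\widehat X-X$, for which
$\|H\|_{\theta_k}\le2\|X\|_*$, and use Theorem~\ref{thm:main}.
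\end{proof}

For $r=1$, part (a) applies to every nonzero tensor. If $X$ has rank one, it
gives $\|\widehat X-X\|_F\ge\frac2{11}\|X\|_F$. The two parts thus determine,
at every level $k\le n$ and up to the logarithmic factor, how many measurements
are needed to reconstruct a rank-one tensor with a small constant relative
error.

We now turn to exact recovery. A tensor is \emph{orthogonally decomposable of
rank $r$} if it equals $\sum_{l=1}^r\lambda_lv_l^1\otimes\cdots\otimes v_l^d$,
where $\lambda_l>0$ and $v_1^\nu,\dots,v_r^\nu$ are orthonormal for each $\nu$.
The proof below uses the block decomposition that Yuan and Zhang \cite{YZ} used
for subgradients of the nuclear norm.

\begin{theorem}\label{thm:exact}
In each of the following cases, a given tensor $X$ is the unique minimizer of
\eqref{eq:prog} with probability at least $1-e^{-m/10}$.
\begin{enumerate}
\item[(a)] All unfoldings of $X$ have rank at most $r$, $k=1$, and
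$m\ge Cr^dn^{d/2}$.
\item[(b)] $X$ is orthogonally decomposable of rank $r\le\sqrt n$, $k$ is
arbitrary, and $m\ge Crn^{d/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By orthogonal invariance we may assume that $X$ is supported on $[r]^d$, with
$r\le n$. For $B\subseteq[d]$, consider the block of indices $\alpha$ with
$\{\nu:\alpha_\nu>r\}=B$. Let $N_B$ be the sum of $x_\alpha(u)^2$ over this
block, and let $T_B$ be the restriction of $G$ to it. Thus $N=\sum_BN_B$.

We first choose $\sigma\ge1$ and a tensor $S$ supported on $[r]^d$ such that
$\ip{S,X}=\|X\|_{\theta_1}$ and, for all $\nu$,
\begin{equation}\label{eq:S}
S(u)^2\preceq N_\emptyset,\qquad
\sum_{l\le r}S_{\nu,l}^2\preceq
\sigma^2\prod_{\nu'\ne\nu}\sum_{l\le r}(u^{\nu'}_l)^2 .
\end{equation}
In case (a), take a tensor of dual norm one that attains $\|X\|_{\theta_1}$,
and let $S$ be its restriction to $[r]^d$. The first relation follows from
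Lemma~\ref{lem:basic}(d) by setting $u^\nu_i=0$ for $i>r$. Substituting
$u^\nu=e_l$ and summing over $l$ gives the second with $\sigma^2=r$. Each fiber
of $S$ has norm at most one, so $\|S\|_F^2\le r^{d-1}$.

In case (b), we may assume $X=\sum_{l\le r}\lambda_le_l^{\otimes d}$ and take
$S=\sum_{l\le r}e_l^{\otimes d}$. Then \eqref{eq:S} holds with $\sigma=1$, and
$\|S\|_F^2=r$. Moreover,
\begin{equation}\label{eq:odeco}
\sum_l\lambda_l=\ip{S,X}\le\|X\|_{\theta_1}\le\|X\|_{\theta_k}\le\|X\|_*
\le\sum_l\lambda_l .
\end{equation}
So $\|Z\|_{\theta_k}\le\|X\|_{\theta_k}$ implies
$\|Z\|_{\theta_1}\le\|X\|_{\theta_1}$. It therefore suffices to treat $k=1$ in
both cases.

Apply Proposition~\ref{prop:upper} with $\kappa=1$ to each of the $d$ modes,
and let $\Lambda$ be the largest of the resulting variables. Then
$\E\Lambda\le Cn^{d/2}$. Setting variables to zero gives
$T_B(u)^2\preceq\Lambda N_B$. For $|B|\ge2$, choose $\nu\in B$ and write
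\[
S(u)T_B(u)=\sum_{l\le r<i}\big(u_i^\nu S_{\nu,l}\big)
\big(u_l^\nu(T_B)_{\nu,i}\big).
\]
In the order $\preceq$, the squares of the first factors sum to at most
$\sigma^2N_{\{\nu\}}$, and those of the second factors to at most
$\Lambda N_{B\setminus\{\nu\}}$. The sets $\{\nu\}$ and $B\setminus\{\nu\}$ are
distinct and nonempty, so
\[
2S(u)T_B(u)\preceq\sigma\sqrt\Lambda\,
\big(N_{\{\nu\}}+N_{B\setminus\{\nu\}}\big)
\preceq\sigma\sqrt\Lambda\,(N-N_\emptyset).
\]
Put $T=\sum_{|B|\ge2}T_B$ and $\tau=2^{d+1}\sigma\sqrt\Lambda$. Then
\[
\Big(S(u)+\frac{T(u)}\tau\Big)^2\preceq N_\emptyset+
\Big(\frac{2^d\sigma\sqrt\Lambda}{\tau}+\frac{2^d\Lambda}{\tau^2}\Big)
(N-N_\emptyset)\preceq N .
\]
By Lemma~\ref{lem:basic}(c), $\|S+T/\tau\|^*_{\theta_1}\le1$.

Suppose that $\|X+H\|_{\theta_1}\le\|X\|_{\theta_1}$. Pairing $X+H$ with
$S+T/\tau$ and using $\ip{T,X}=0$ gives $\ip{T,H}\le-\tau\ip{S,H}$. Hence
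\[
\ip{G,H}\le\big(\|G-T\|_F+\tau\|S\|_F\big)\|H\|_F .
\]
The tensor $G-T$ has at most $dr^{d-1}n$ nonzero entries. So the set of
directions $H/\|H\|_F$ of all such $H\ne0$ has squared width at most
\[
C\big(r^{d-1}n+\sigma^2\|S\|_F^2\,n^{d/2}\big).
\]
This is at most $Cr^dn^{d/2}$ in case (a) and at most $Crn^{d/2}$ in case (b).
By \eqref{eq:escape}, the set misses $\ker\Phi$ with the stated probability.
\end{proof}

\begin{remark}
By \eqref{eq:odeco}, the tensor $X=\sum_{l\le r}e_l^{\otimes d}$ satisfies
$\|X\|^2_{\theta_k}=r\|X\|_F^2$. Theorem~\ref{thm:rec}(a) therefore shows that,
for fixed $k$, the bound in Theorem~\ref{thm:exact}(b) is optimal in both $r$
and $n$, up to a factor $O((\log n)^{d/2-1})$. We do not claim that the power
$r^d$ in Theorem~\ref{thm:exact}(a) is optimal. For growing $k$, we have proved
the saving $k^{d/2-1}$ only for approximate recovery.
\end{remark}

\appendix
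\section{Gaussian variables and Euler characteristics}\label{sec:app}

\subsection*{Wick products}
We refer to \cite[Chapters 3, 4 and 13]{Jan}. Let $(g_\alpha)$ be a finite
family of independent standard Gaussian variables. The Wick product
$\wick{g_{\alpha_1}\cdots g_{\alpha_p}}$ is the component of the monomial
orthogonal to all polynomials of lower degree. The Wick products of degree $p$
span the Wiener chaos of order $p$.

The \emph{product formula} expresses a product of Wick products as a sum over
all partial matchings of their factors with no pair inside one Wick product. A
matching contributes the product of $\delta_{\alpha\beta}$ over its pairs,
times the Wick product of the unmatched factors. Only perfect matchings
contribute to the expectation.

Let $b_\alpha=\partial/\partial g_\alpha$, and let $b_\alpha^T$ be its adjoint
on polynomials. Multiplication by $g_\alpha$ equals $b_\alpha+b_\alpha^T$, and
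$b_\alpha b_\beta^T=b_\beta^Tb_\alpha+\delta_{\alpha\beta}$. The chaos of order
$p$ is isometric to the $p$th symmetric tensor power, on which
$b_\alpha^Tb_\beta$ acts as $\sum_{q=1}^p(e_\alpha e_\beta^T)^{(q)}$.

\subsection*{Gaussian inequalities}
An $L$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t$
with probability at most $e^{-t^2/(2L^2)}$. Let $\Phi$ be a standard Gaussian
matrix with $m$ rows. If $\mathcal S$ is a symmetric convex body contained in
the centered ball of radius $R$, then by \cite{Gor85}
\begin{equation}\label{eq:inradius}
\E\min_{|y|=1}\max_{X\in\mathcal S}\ip{y,\Phi(X)}\ge w(\mathcal S)-R\sqrt m .
\end{equation}
The minimum is the inradius of $\Phi(\mathcal S)$, and it is $R$-Lipschitz in
$\Phi$. If $\mathcal S$ is a subset of the unit sphere, then
$\E\inf_{H\in\mathcal S}|\Phi(H)|\ge\sqrt{m-1}-w(\mathcal S)$ by \cite{Gor88}.
For $m\ge2$, concentration then gives
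\begin{equation}\label{eq:escape}
w(\mathcal S)\le\sqrt m/4\quad\Longrightarrow\quad
\Prob(\mathcal S\cap\ker\Phi=\emptyset)\ge1-e^{-m/10}.
\end{equation}

\subsection*{Euler characteristic}
On finite unions of relatively open convex polyhedra there is a finitely
additive function $\chi$ with value $(-1)^q$ on every nonempty relatively open
polyhedron of dimension $q$. It equals $1$ on nonempty polytopes and $0$ on
bounded half-open intervals. If all fibers of such a set under a linear map
have $\chi=0$, then the set itself has $\chi=0$. See
\cite[Chapter 4, Section 2]{vdD}.

\end{document}
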